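\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Unfolding a Hyperbolic Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endpf{\hfill$\spadesuit$\medskip}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
We show that the Leapfrog Lemma fails in hyperbolic geometry. There is an
expansion of $9$ points in the hyperbolic plane which cannot be carried out
continuously in a hyperbolic space of any dimension. We also show that every
expansion of at most $5$ points can be carried out continuously in $\HH^4$.
This proves the Kneser--Poulsen conjecture for at most $5$ balls in
hyperbolic space.
\end{abstract}

\section{Introduction}

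The following question comes from work on the Kneser--Poulsen conjecture.
{\it Suppose that each edge of one hyperbolic simplex is at least as long as
the matching edge of another. Can the smaller simplex be grown into the
larger one without ever shortening an edge?\/}

To make this precise, call a list $D=\{d_{ij}\}$ {\it hyperbolic\/} if there
are points $x_1,\dots,x_N$ in some $\HH^n$ such that $d_{ij}$ is the distance
from $x_i$ to $x_j$. The points are allowed to coincide. We write $D\le D'$,
and call $D'$ an {\it expansion\/} of $D$, if $d_{ij}\le d'_{ij}$ for all
$i,j$. A {\it lengthening path\/} is a continuous path of hyperbolic lists
along which no entry ever decreases. We put no bound on the dimension in
which the intermediate lists are realized.

\begin{theorem}\label{main}
There are two configurations of $9$ points in $\HH^2$, with distance lists
$D\le D'$ and $D\ne D'$, such that $D$ and $D'$ are the only hyperbolic lists
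lying between $D$ and $D'$. In particular, no lengthening path joins $D$ to
$D'$. The configurations can have arbitrarily small diameter.
\end{theorem}

The example uses many equalities $d_{ij}=d'_{ij}$, and it is flat, but the
failure depends on neither feature.

\begin{corollary}\label{stable}
There are two nondegenerate simplices in $\HH^8$ such that every edge of the
second is strictly longer than the matching edge of the first, and no
lengthening path joins them. There is also a nonempty open set of strict
expansions of $9$ points in $\HH^2$ which admit no lengthening path.
\end{corollary}

In Euclidean space the answer to the question is yes. If $\{y_i\}$ is an
expansion of $\{x_i\}$ in $\R^d$, then the points
$(\sqrt{1-s}\,x_i,\sqrt s\,y_i)\in\R^{2d}$ move apart as $s$ goes from $0$ to
$1$. This is a form of the {\it Leapfrog Lemma\/}; see [{\bf A}] and
[{\bf BC}, Lemma 1]. The same formula, applied to unit vectors, works on the
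sphere.

The Kneser--Poulsen conjecture says that when the centers of finitely many
balls are expanded, the volume of the union does not decrease. A companion
conjecture says that the volume of the intersection does not increase.
Continuous expansions underlie Gromov's theorem [{\bf Gr}] on $d+1$ balls in
dimension $d$ and the solution of the Euclidean planar case by Bezdek and
Connelly [{\bf BC}]. Csik\'os [{\bf C1}], [{\bf C2}] extended the volume
inequalities for continuous motions to hyperbolic space. What has been
missing there is the motion itself; see the survey [{\bf C3}]. As far as I
know, it has been open whether a hyperbolic Leapfrog Lemma holds even if one
may add arbitrarily many dimensions. Theorem \ref{main} shows that it does
not.

For a small number of points we have a positive result.

\begin{theorem}\label{five}
If $D\le D'$ are hyperbolic lists on at most $5$ points, then a lengthening
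path joins $D$ to $D'$. It comes from a continuous motion of points in
$\HH^4$.
\end{theorem}

\begin{corollary}\label{kp}
Let $d\ge2$ and $N\le5$. Suppose that $y_1,\dots,y_N\in\HH^d$ is an expansion
of $x_1,\dots,x_N\in\HH^d$. Then, for any positive radii $r_i$,
\[
{\rm vol}\bigcup B(x_i,r_i)\le{\rm vol}\bigcup B(y_i,r_i),\qquad
{\rm vol}\bigcap B(x_i,r_i)\ge{\rm vol}\bigcap B(y_i,r_i).
\]
\end{corollary}

In the hyperbolic plane, the second inequality is known for any number of
disks [{\bf CH}], and the first is known when the union of the expanded disks
has simply connected interior [{\bf Go}]. The passage from Theorem \ref{five}
to Corollary \ref{kp} uses a principle from [{\bf BC}] and [{\bf C2}]. The
appendix proves that principle for motions which are merely continuous.

Our language of lists and lengthenings comes from Schwartz's paper [{\bf Sc}] on lengthening a
tetrahedron. He works in the space of edge lengths, selects a set $\beta$ of
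edges, and controls the lengthening along $\beta$ through the sign of a
directional derivative of the Cayley--Menger determinant. We do something similar with the
hyperbolic analogue of that determinant, $\det(\cosh d_{ij})$, taking $\beta$
to be the set of edges which have not yet reached their target lengths.
Theorem \ref{five} reduces to showing that some lengthening along $\beta$
always has a derivative of the correct sign. Schwartz certifies signs by
computer, using positive partial sums. We need no computer, though
Theorem \ref{main} also comes down to the positivity of certain partial sums.

The configuration in Theorem \ref{main} is the hyperbolic version of the
{\it simplex with flaps\/}. Belk and Connelly [{\bf BeC}], and also Cheng,
Tan and Zheng [{\bf CTZ}], used the Euclidean version to show that the
dimension $2d$ in the Leapfrog Lemma cannot be lowered. The new point is that
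in negative curvature the flaps cannot move at all. We set up notation in \S2
and treat the flaps in \S3. We prove Theorem \ref{five} in \S4, apart from
one lemma, which occupies \S5.

\medskip\noindent{\bf Remark:\/}
Euclidean lists form a convex set in the coordinates $d_{ij}^2$; see
[{\bf R}] and the appendix of [{\bf Sc}]. By Theorem \ref{main}, there is no
continuous strictly increasing function $\psi$ such that the hyperbolic lists
on $9$ points form a convex set in the coordinates $\psi(d_{ij})$.
\medskip

Some questions remain. I do not know whether Theorem \ref{five} holds for
$6$, $7$ or $8$ points. Also, Theorem \ref{main} does not disprove the
hyperbolic Kneser--Poulsen conjecture. It shows that continuous expansions
alone cannot prove it, even for $9$ balls in a space of very large dimension.

\section{Hyperbolic Lists}

\subsection{Gram Matrices}

We equip $\R^{1,n}$ with the form
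$\ip xy=x^0y^0-x^1y^1-\dots-x^ny^n$. Then $\HH^n$ is the set where
$\ip xx=1$ and $x^0>0$, and $\ip xy$ is the hyperbolic cosine of the distance
from $x$ to $y$. We will often use two facts. The form is negative definite
on the orthogonal complement of a point of $\HH^n$. Also, if $z\ne0$ has
$\ip zz\ge0$ and $z^0>0$, then $\ip xz>0$ for all $x\in\HH^n$.

We replace a list $\{d_{ij}\}$ by the matrix $C_{ij}=\cosh d_{ij}$, and call
$C$ {\it hyperbolic\/} when the list is. Inequalities between matrices are
entrywise. Configurations with the same matrix are congruent. If the points
$x_i$ realize $C$, then their span is a nondegenerate subspace, so
\begin{equation}\label{kernel}
\ker C=\Big\{w\in\R^N:\ \sum w_ix_i=0\Big\}.
\end{equation}

\begin{lemma}\label{gram}
A symmetric $N\times N$ matrix $C$ with unit diagonal and positive entries is
hyperbolic if and only if it has exactly one positive eigenvalue. In this
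case it is realized in $\HH^{N-1}$ by points which depend continuously on
$C$.
\end{lemma}

\startproof
The condition is necessary because the form on $\R^{1,n}$ has just one
positive direction. Conversely, let $t=Ce_1$ and $P=tt^T-C$. Since
$e_1^TCe_1=1$, the condition says that $C$ is negative semidefinite on the
hyperplane $t^\perp$. We have $Pe_1=0$, and the form $P$ agrees with $-C$ on
$t^\perp$. Hence $P$ is positive semidefinite. The points
$x_i=(t_i,P^{1/2}e_i)$ realize $C$, and their spatial parts lie in
$e_1^\perp=\R^{N-1}$.
\endpf

In particular, the hyperbolic matrices form a closed set. If $C$ is
hyperbolic and $\epsilon>0$, define
\begin{equation}\label{uniform}
C_\epsilon=(1+\epsilon)C-\epsilon I.
\end{equation}
This is a lengthening of all the edges at once. The largest eigenvalue of $C$
is at least $1$ and the others are at most $0$. So $C_\epsilon$ is hyperbolic
and nonsingular, and its off-diagonal entries exceed $1$.

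\subsection{Limits of Paths}

Let $|C|$ denote the sum of the entries of $C$.

\begin{lemma}\label{limit}
Suppose that $A_k\to A$ and $B_k\to B$, and that a lengthening path joins
$A_k$ to $B_k$ for each $k$. Then a lengthening path joins $A$ to $B$.
\end{lemma}

\startproof
The $\ell^1$ distance between two points $C,C'$ of a lengthening path is the
absolute value of $|C|-|C'|$. So we may parametrize each path by $[0,1]$ in
such a way that $|C(s)|$ is an affine function of $s$, and then the paths are
uniformly Lipschitz. By the Arzel\`a--Ascoli Theorem a subsequence converges,
and the limit is a lengthening path.
\endpf

\section{The Simplex with Flaps}

\subsection{The Construction}

We work in any dimension $d\ge2$. The case $d=2$ gives Theorem \ref{main}.

Let $X_0,\dots,X_d$ be the vertices of a nondegenerate simplex in $\HH^d$.
Let $N_b$ be the outward unit normal to the face opposite $X_b$. That is,
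\[
\ip{N_b}{N_b}=-1,\qquad \ip{N_b}{X_a}=h_b\,\delta_{ab},\qquad h_b>0.
\]
Fix $\tau>0$, and set $c=\cosh\tau$ and $s=\sinh\tau$. For $a\ne b$ define
\begin{equation}
Y^\pm_{ab}=cX_a\pm sN_b\ \in\ \HH^d.
\end{equation}
The points $X_a$ and $Y^\pm_{ab}$, with $b$ fixed and $a\ne b$, form the
$b$th {\it flap\/}. When $d=2$, this is a quadrilateral with two right angles
which stands on a side of the triangle. The sign $+$ points the flap outward
and the sign $-$ folds it inward.

Let $A$ be the matrix of the $(d+1)^2$ points $X_a,Y^-_{ab}$, and let $B$ be
the matrix of the points $X_a,Y^+_{ab}$. We compute
\begin{align}
\ip{Y^\pm_{ab}}{X_e}&=c\ip{X_a}{X_e}\pm s\,h_b\delta_{be},\label{yx}\\
\ip{Y^\pm_{ab}}{Y^\pm_{ef}}&=c^2\ip{X_a}{X_e}+s^2\ip{N_b}{N_f}
\pm cs\,(h_f\delta_{af}+h_b\delta_{be}).\label{yy}
\end{align}
Hence $A\le B$ and $A\ne B$. The same equations show that $A$ and $B$ agree
on the following pairs of points.
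\begin{itemize}
\item Two vertices $X_a,X_e$ of the simplex.
\item Two points of the same flap.
\item Two points $Y_{ab},Y_{af}$ attached to the same vertex.
\end{itemize}
We call these pairs the {\it bars\/}.

\subsection{Partial Sums}

Define $H_{bf}=-\ip{N_b}{N_f}$. This matrix has unit diagonal and two further
properties.
\begin{enumerate}
\item Every proper principal submatrix of $H$ is positive definite. Indeed,
the vectors $N_b$ with $b\ne a$ are independent and orthogonal to $X_a$.
\item $H$ is not positive semidefinite. Indeed, the vectors $N_b$ form a
basis of $\R^{1,d}$.
\end{enumerate}
For example, an equilateral triangle with angles $\alpha<\pi/3$ has
$H_{bf}=-\cos\alpha$ for $b\ne f$, and $1-2\cos\alpha$ is a negative
eigenvalue. The second property is the one which fails for Euclidean and
spherical simplices.

\begin{lemma}\label{stein}
If $T$ is a real diagonal matrix and $H-THT$ is positive semidefinite, then
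$T=\pm I$.
\end{lemma}

\startproof
Let $P=H-THT$, and let $t_b$ be the diagonal entries of $T$. Since
$P_{bb}=1-t_b^2$, we have $|t_b|\le1$.

If $t_b=\pm1$ then $P_{bb}=0$, so the whole $b$th row of $P$ vanishes. This
gives $H_{bf}(1-t_bt_f)=0$, and so $H_{bf}=0$ unless $t_f=t_b$. Therefore $H$
is block diagonal with respect to the three sets of indices
\[
\{t_b=1\},\qquad\{t_b=-1\},\qquad\{|t_b|<1\}.
\]
If two of these sets were nonempty, Property 1 would make $H$ positive
definite, against Property 2. So either $T=\pm I$, or $|t_b|<1$ for all $b$.

In the latter case, consider the partial sums
\begin{equation}
P+TPT+\dots+T^{m-1}PT^{m-1}=H-T^mHT^m.
\end{equation}
They are positive semidefinite, and they converge to $H$. This contradicts
Property 2.
\endpf

The summation at the end is a classical device, due to Stein [{\bf St}].

\subsection{Proof of Theorem \ref{main}}

\begin{lemma}\label{two}
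A hyperbolic matrix which agrees with $A$ and $B$ on the bars equals $A$ or
$B$.
\end{lemma}

\startproof
Realize the matrix in some $\HH^n\supset\HH^d$. After an isometry, we may
assume that the vertices of the simplex are the original points $X_a$. Write
the remaining points as $cX_a+sV_{ab}$, with $V_{ab}\in\R^{1,n}$.

Compare the $b$th flap with Equations \ref{yx} and \ref{yy}. For all
$a,e\ne b$, including $a=e$, we get
\[
\ip{V_{ab}}{X_e}=0,\qquad \ip{V_{ab}}{V_{eb}}=-1.
\]
So $V_{ab}-V_{eb}$ is a null vector orthogonal to $X_a$, and hence is zero.
Thus $V_{ab}=V_b$ does not depend on $a$.

Given $b\ne f$, choose $a\notin\{b,f\}$. This is possible because $d\ge2$.
The bar joining $Y_{ab}$ to $Y_{af}$ gives
\begin{equation}\label{angles}
\ip{V_b}{V_f}=\ip{N_b}{N_f}.
\end{equation}
This equation also holds when $b=f$.

The projection of $V_b$ to $\R^{1,d}$ is orthogonal to every $X_e$ with
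$e\ne b$. Therefore
\[
V_b=t_bN_b+W_b,\qquad W_b\perp\R^{1,d}.
\]
The matrix $P_{bf}=-\ip{W_b}{W_f}$ is positive semidefinite, and Equation
\ref{angles} says that $H=THT+P$, where $T={\rm diag}(t_b)$. By Lemma
\ref{stein} we have $T=\pm I$. But then $P=0$, so all $W_b$ vanish. Hence
$V_b=N_b$ for all $b$, or $V_b=-N_b$ for all $b$.
\endpf

Any hyperbolic matrix between $A$ and $B$ agrees with them on the bars, so it
equals $A$ or $B$. The triangle and the number $\tau$ were arbitrary, so the
configurations can be as small as we like. This proves Theorem \ref{main}.

\subsection{Proof of Corollary \ref{stable}}

Take $d=2$. By Lemma \ref{limit}, there is a neighborhood of $(A,B)$ in which
no pair is joined by a lengthening path.

For small $\epsilon>0$, this neighborhood contains the pair
$(A_\epsilon,B_{2\epsilon})$ given by Equation \ref{uniform}. Both matrices
are nonsingular, so they describe nondegenerate simplices in $\HH^8$. Every
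off-diagonal entry of the second exceeds the matching entry of the first.

For the planar statement, choose $\tau$ small, so that the $9$ folded points
are distinct. Move each of them towards a fixed point of $\HH^2$, by a
fraction $\epsilon$ of its distance to that point. By the convexity of the
distance function, all mutual distances strictly decrease. For small
$\epsilon$, the unfolded configuration is a strict expansion of this one and
the pair lies in our neighborhood. Both conditions are open.

\section{Selective Lengthening}

\subsection{Obstructions}

Let $C\le B$ be hyperbolic matrices. Call a pair $i\ne j$ {\it slack\/} if
$C_{ij}<B_{ij}$, and {\it tight\/} otherwise. We want to lengthen $C$ along
the set $\beta$ of slack pairs. Let ${\cal F}$ be the cone of symmetric
matrices with non-negative entries which are supported on $\beta$.

There is no difficulty when $C$ is nonsingular. When $\ker C$ is spanned by a
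single vector $w$, the derivative of $\det C$ in the direction $F$ is a fixed
nonzero multiple of $w^TFw$, and the favorable sign is $w^TFw<0$. In general
we need this sign on the whole kernel.

An {\it obstruction\/} for $(C,B)$ is a nonzero positive semidefinite matrix
$\Omega$ such that
\begin{equation}
C\Omega=0,\qquad \Omega_{ij}\ge0\ \ \mbox{for every slack pair } ij.
\end{equation}
This is a hyperbolic version of the semidefinite stress matrices of Connelly
[{\bf Co}].

\begin{lemma}\label{move}
Suppose that $C\ne B$ and that $(C,B)$ has no obstruction. Then there is a
nonzero $F\in{\cal F}$ such that $C+sF$ is hyperbolic and $C+sF\le B$ for all
small $s\ge0$.
\end{lemma}

\startproof
We first find a nonzero $F\in{\cal F}$ which is negative definite on
$K=\ker C$. If $K=0$, take $F=B-C$. Suppose that $K\ne0$ and that there is no
such $F$. Then the restrictions of the members of ${\cal F}$ to $K$ form a
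convex cone which misses the open cone of negative definite forms on $K$.
Some nonzero linear functional is non-negative on the first cone and
non-positive on the second. We can write it as
$F\mapsto\sum\Omega_{ij}F_{ij}$, where $\Omega$ is symmetric and has its
columns in $K$. The second sign condition makes $\Omega$ positive
semidefinite, and the first gives $\Omega_{ij}\ge0$ on $\beta$. So $\Omega$
is an obstruction, which is a contradiction.

Let the points $x_i$ realize $C$, and consider the hyperplane
$Z=\{w:\ \sum w_ix_i\perp x_1\}$. On $Z$ we have $w^TCw\le0$, with equality
only on $K$. On the unit sphere of $Z$, the form $F$ is negative near $K$,
and the form $C$ is bounded above by a negative constant away from $K$. Hence
$C+sF$ is negative definite on $Z$ for all small $s>0$. Since its trace is
positive, it has exactly one positive eigenvalue, and Lemma \ref{gram}
applies. Finally, $C+sF\le B$ for small $s$ because $F$ is supported on
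$\beta$.
\endpf

\subsection{Theorem \ref{five} Modulo a Lemma}

We will prove the next result in \S5.

\begin{lemma}\label{none}
Let $C\le B$ be hyperbolic matrices of size at most $5$. Suppose that $B$ is
nonsingular and that $C_{ij}>1$ for all $i\ne j$. Then $(C,B)$ has no
obstruction.
\end{lemma}

Let $A\le B$ be hyperbolic matrices of size at most $5$, and fix
$\epsilon>0$. Consider the set of matrices $C\le B_\epsilon$ which can be
reached from $A_\epsilon$ by a lengthening path. This set contains
$A_\epsilon$, and it is compact by Lemma \ref{limit}. Choose $C$ in it so
that $|C|$ is as large as possible.

The pair $(C,B_\epsilon)$ satisfies the hypotheses of Lemma \ref{none}. If
$C\ne B_\epsilon$, then Lemma \ref{move} lets us prolong the path and
increase $|C|$. Hence $C=B_\epsilon$. Letting $\epsilon\to0$ and using Lemma
\ref{limit} again, we get a lengthening path from $A$ to $B$. By Lemma
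\ref{gram}, it comes from a continuous motion in $\HH^4$. This proves Theorem
\ref{five}.

\section{Five Points}

In this section we prove Lemma \ref{none}. Let the points $x_i$ realize $C$
and let the points $y_i$ realize $B$. The $x_i$ are distinct, and the $y_i$
are linearly independent.

\subsection{An Empty Quadrant}

The two results in this subsection hold for any number of points.

\begin{lemma}\label{quadrant}
Let $\Omega$ be an obstruction of rank $r\in\{1,2\}$, and write
$\Omega_{ij}=g_i\cdot g_j$ with $g_i\in\R^r$. Then $\R^r$ has an orthonormal
basis in which every nonzero $g_i$ has a positive coordinate.
\end{lemma}

\startproof
For $\theta\in\R^r$ define
\[
w_i(\theta)=g_i\cdot\theta,\qquad Y(\theta)=\sum w_i(\theta)\,y_i.
\]
The vector $w(\theta)$ lies in the range of $\Omega$, so $Cw(\theta)=0$.
Also, $Y(\theta)\ne0$ when $\theta\ne0$. Let $E=B-C$ and
$k_i=\sum_jE_{ij}g_j$. Then
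\begin{equation}\label{force}
\ip{y_i}{Y(\theta)}=(Bw(\theta))_i=(Ew(\theta))_i=k_i\cdot\theta.
\end{equation}
Since $E$ is non-negative and supported on the slack pairs,
\begin{equation}\label{rows}
k_i\cdot g_i=\sum_jE_{ij}\Omega_{ij}\ge0.
\end{equation}
The quadratic form
$\ip{Y(\theta)}{Y(\theta)}=\sum(g_i\cdot\theta)(k_i\cdot\theta)$ therefore
has non-negative trace.

Choose an orthonormal basis $\{\theta_m\}$ on whose members this form takes
equal values. When $r=2$, we get one by rotating an eigenbasis through
$\pi/4$. Then $\ip{Y(\theta_m)}{Y(\theta_m)}\ge0$. Replacing $\theta_m$ by
$-\theta_m$ if necessary, we arrange that $Y(\theta_m)$ has positive time
coordinate. By Equation \ref{force}, all coordinates of every $k_i$ are now
positive. Equation \ref{rows} finishes the proof.
\endpf

\begin{corollary}\label{rankone}
If $w\in\ker C$ is nonzero, then $w_iw_j<0$ for some slack pair $ij$. In
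particular, there is no obstruction of rank $1$.
\end{corollary}

\startproof
Otherwise $ww^T$ is an obstruction. By Lemma \ref{quadrant}, the nonzero
entries of $w$ all have the same sign. This contradicts $\sum w_ix_i=0$.
\endpf

Now suppose that $\Omega$ is an obstruction and that there are at most $5$
points. If $\Omega_{ii}=0$ then the $i$th row of $\Omega$ vanishes, and we
may delete the index $i$ without affecting the hypotheses. So we assume that
$\Omega_{ii}>0$ for all $i$. There are two cases.

\subsection{The Collinear Case}

Suppose that the $x_i$ lie on a line. Write $x_i=\rho_i(1,s_i)\in\R^{1,1}$
with $\rho_i>0$, and order the points from left to right by $s_i$. Let
$\omega_{ij}=\rho_i\rho_j\Omega_{ij}$. By Equation \ref{kernel},
\begin{equation}\label{balance}
\sum_j\omega_{ij}=0,\qquad\sum_j\omega_{ij}s_j=0\qquad\mbox{for all } i.
\end{equation}

Call two points {\it partners\/} if they form a tight pair. Negative entries
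of $\omega$ occur only between partners. Since $\omega_{ii}>0$, every point
has a partner. No point has partners on both sides, because the linear
dependence among these three points would violate Corollary \ref{rankone}.
So the points fall into two classes. The class $L$ consists of those whose
partners lie to the right, and the class $R$ consists of those whose partners
lie to the left. Partners belong to different classes, so $\omega$ is
non-negative on $L\times L$ and on $R\times R$.

We claim that all of $L$ lies to the left of all of $R$. Let $p$ be the
leftmost point of $R$. Suppose that only one point $l$ lies to the left of
$p$. Then $\omega_{pl}$ is the only negative entry in its row, and so
\[
\sum_j\omega_{pj}(s_j-s_l)\ge\omega_{pp}(s_p-s_l)>0.
\]
This contradicts Equation \ref{balance}. Hence at least two points lie to the
left of $p$. Likewise, at least two points lie to the right of the rightmost
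point $q$ of $L$. If $p$ were to the left of $q$, we would have at least $6$
points. This proves the claim.

Choose a number $t$ which separates the values $s_i$ on $L$ from those on
$R$, and put $m_{ij}=\omega_{ij}(s_i+s_j-2t)$. This matrix is symmetric, and
its rows sum to zero by Equation \ref{balance}. Therefore
\[
\sum_{L\times L}m_{ij}=-\sum_{L\times R}m_{ij}=\sum_{R\times R}m_{ij}.
\]
The sum on the left is negative and the sum on the right is positive. This is
a contradiction.

\subsection{The Remaining Case}

Suppose that the $x_i$ do not lie on a line. Then $C$ has rank at least $3$,
so $\Omega$ has rank at most $2$. By Corollary \ref{rankone} the rank is
exactly $2$. Write $\Omega_{ij}=g_i\cdot g_j$, with nonzero vectors
$g_i\in\R^2$. By Lemma \ref{quadrant}, some closed quadrant $Q$ contains none
of the $g_i$.

The two vectors of a slack pair make an angle of at most $\pi/2$. When this
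angle is nonzero, we draw an {\it arrow\/} $i\to j$, directed so that $g_j$
is counterclockwise from $g_i$. Let $\Lambda$ be the circle of lines through
the origin, which has length $\pi$. The lines which strictly separate $g_i$
from $g_j$ form an open arc in $\Lambda$ of length at most $\pi/2$.

Applying Corollary \ref{rankone} to the vectors $w(\theta)$, we see that the
arcs of the arrows cover $\Lambda$. Choose a minimal subcover, consisting of
$k$ arrows. We make three observations.
\begin{itemize}
\item We have $k\ge3$, because two open arcs of length at most $\pi/2$ cannot
cover $\Lambda$.
\item No two chosen arrows have the same head or the same tail, because their
arcs would be nested.
\item The chosen arrows contain no directed cycle. Such a cycle would go
around the origin in steps of at most $\pi/2$, and one of its vectors would
lie in $Q$.
\end{itemize}
So the chosen arrows form $\ell$ disjoint directed paths. These have $k+\ell$
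vertices, whence $k+\ell\le5$.

Suppose that $\ell=1$. The path has at most $4$ arrows, so some vertex $i$ is
within two steps of both ends. If $a$ is the argument of $g_i$, then every
chosen arrow sweeps out an open sector with arguments in $(a-\pi,a)$ or in
$(a,a+\pi)$. So the line through $g_i$ is not covered, a contradiction.

The only other possibility is $\ell=2$ and $k=3$. We then have a path
$i\to j\to m$ and one more arrow. For the reason just given, the two arcs of
the path contain neither the line through $g_i$ nor the line through $g_j$.
The third arc must contain both lines. Since it is open and has length at
most $\pi/2$, it contains the arc of $i\to j$. This contradicts minimality,
and completes the proof of Lemma \ref{none}.

\section*{Appendix: Volumes}

Corollary \ref{kp} follows from Theorem \ref{five} and the next result,
because $\HH^4\subset\HH^{d+2}$. The use of two extra dimensions is due to
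Bezdek and Connelly [{\bf BC}], and in curved spaces to Csik\'os [{\bf C2}].
The proof below differentiates with respect to the entries of the Gram
matrix, as in Slepian's comparison of Gaussian vectors [{\bf Sl}].

\medskip\noindent{\bf Lemma A\/}\ \
{\it Suppose that two configurations $\{x_i\}$ and $\{y_i\}$ in $\HH^d$ are
joined by a lengthening path whose lists are all realized in $\HH^{d+2}$.
Then both inequalities of Corollary \ref{kp} hold.\/}

\startproof
Let $v_n$ be the volume of the unit sphere in $\R^n$. For $\sigma>0$ define
\[
\phi_n(\sigma)=v_n\int_0^\infty e^{-\sqrt\sigma\cosh r}\,\sinh^{n-1}r\ dr.
\]
If $z$ is a positive multiple of a point of $\HH^n$, then polar coordinates
give
\begin{equation}\label{laplace}
\int_{\HH^n}e^{-\ip pz}\,dp=\phi_n(\ip zz).
\end{equation}
Differentiating under the integral sign and then integrating by parts, we get
\begin{equation}\label{shift}
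\phi_d'=-\kappa\,\phi_{d+2},\qquad\kappa=\frac{v_d}{2d\,v_{d+2}}>0.
\end{equation}

Let $f(u)=\sum f_\lambda e^{-\lambda\cdot u}$ be a finite sum over nonzero
vectors $\lambda\in\R^N$ with non-negative entries. Define
\[
J(C)=\sum f_\lambda\,\phi_d(\lambda^TC\lambda).
\]
This is a smooth function on the symmetric matrices with positive entries.
When points $z_i$ realize $C$, put $u_i(p)=\ip p{z_i}$. If these points lie
in $\HH^d$, then Equation \ref{laplace} gives
\[
J(C)=\int_{\HH^d}f(u(p))\,dp.
\]
If they lie in $\HH^{d+2}$, then Equations \ref{laplace} and \ref{shift} show
that the derivative of $J$ at $C$ in the direction $F$ is
\[
-\kappa\sum_{i,j}F_{ij}\int_{\HH^{d+2}}(\partial_i\partial_jf)(u(p))\,dp.
\]
Parametrize the lengthening path as in Lemma \ref{limit}. It is then
Lipschitz, and almost everywhere its derivative has non-negative entries and
zero diagonal. So $J$ is non-decreasing along the path if
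$\partial_i\partial_jf\le0$ on $[1,\infty)^N$ for all $i\ne j$. It is
non-increasing if these derivatives are all non-negative.

Fix a positive integer $m$. For $u\ge1$, let $h_i(u)$ be the probability of
at least $me^{-\cosh r_i}$ successes in $m$ independent trials, each with
success probability $e^{-u}$. This is a polynomial in $e^{-u}$ with no
constant term. It takes values in $[0,1]$ and decreases with $u$. Hence
\[
f=1-\prod(1-h_i(u_i))\qquad\mbox{and}\qquad f=\prod h_i(u_i)
\]
satisfy the first and the second sign condition respectively.

As $m\to\infty$, the law of large numbers gives $h_i(u)\to1$ for
$u<\cosh r_i$ and $h_i(u)\to0$ for $u>\cosh r_i$. Markov's inequality gives
$h_i(u)\le e^{\cosh r_i-u}$. By dominated convergence, the values of $J$ at
the two ends of the path tend to the volumes of the unions in the first case,
and to the volumes of the intersections in the second.
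\endpf

\section{References}

\begin{list}{}{\leftmargin=0pt \itemsep=5pt}

\item{} [{\bf A}] R. Alexander, {\it Lipschitzian mappings and total mean
curvature of polyhedral surfaces I\/}, Trans. Amer. Math. Soc. {\bf 288}
(1985) pp 661--678

\item{} [{\bf BeC}] M. Belk and R. Connelly, {\it Making contractions
continuous: a problem related to the Kneser--Poulsen conjecture\/}, preprint
(2007)

\item{} [{\bf BC}] K. Bezdek and R. Connelly, {\it Pushing disks apart -- the
Kneser--Poulsen conjecture in the plane\/}, J. Reine Angew. Math. {\bf 553}
(2002) pp 221--236

\item{} [{\bf CTZ}] H. Cheng, S. P. Tan and Y. Zheng, {\it On continuous
expansions of configurations of points in Euclidean space\/}, preprint (2011)

\item{} [{\bf Co}] R. Connelly, {\it Rigidity and energy\/}, Invent. Math.
{\bf 66} (1982) pp 11--33

\item{} [{\bf C1}] B. Csik\'os, {\it On the volume of flowers in space
forms\/}, Geom. Dedicata {\bf 86} (2001) pp 59--79

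\item{} [{\bf C2}] B. Csik\'os, {\it A Schl\"afli-type formula for polytopes
with curved faces and its application to the Kneser--Poulsen conjecture\/},
Monatsh. Math. {\bf 147} (2006) pp 273--292

\item{} [{\bf C3}] B. Csik\'os, {\it On the volume of Boolean expressions of
balls -- a review of the Kneser--Poulsen conjecture\/}, in New Trends in
Intuitive Geometry, Bolyai Soc. Math. Stud. {\bf 27}, Springer (2018)

\item{} [{\bf CH}] B. Csik\'os and M. Horv\'ath, {\it Two
Kneser--Poulsen-type inequalities in planes of constant curvature\/}, Acta
Math. Hungar. {\bf 155} (2018) pp 158--174

\item{} [{\bf Go}] I. Gorbovickis, {\it The central set and its application
to the Kneser--Poulsen conjecture\/}, Discrete Comput. Geom. {\bf 59} (2018)
pp 784--801

\item{} [{\bf Gr}] M. Gromov, {\it Monotonicity of the volume of intersection
of balls\/}, in Geometrical Aspects of Functional Analysis, Lecture Notes in
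Math. {\bf 1267}, Springer (1987) pp 1--4

\item{} [{\bf R}] I. Rivin, {\it Some observations on the simplex\/}, preprint
(2003) arXiv:math/0308239

\item{} [{\bf Sc}] R. E. Schwartz, {\it Lengthening a tetrahedron\/}, preprint
(2014) arXiv:1407.4104

\item{} [{\bf Sl}] D. Slepian, {\it The one-sided barrier problem for Gaussian
noise\/}, Bell System Tech. J. {\bf 41} (1962) pp 463--501

\item{} [{\bf St}] P. Stein, {\it Some general theorems on iterants\/},
J. Research Nat. Bur. Standards {\bf 48} (1952) pp 82--83

\end{list}

\end{document}
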